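\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand\cstar{{\rm C}^*}
\def\bbC{\mathbb C}
\def\bbR{\mathbb R}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Norms of Polynomials as Unitary Invariants]
{Norms of Polynomials as Unitary Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arveson asked in 1969 whether the norms of the scalar polynomials in the Volterra operator determine it, up to unitary equivalence, among irreducible compact operators. We show that they do, and that the property responsible is complex symmetry. A unicellular compact operator is determined by these norms if and only if it is complex symmetric, and an irreducible matrix is determined by them if and only if it is complex symmetric and nonderogatory. The proofs rest on a rigidity theorem: a contractive representation of an algebra of complex symmetric operators contains the identity representation as soon as it attains the norm of one suitable element. For a nonderogatory $A\in M_n(\bbC)$ we also prove that all linear isometries from the algebra generated by $A$ into $M_n(\bbC)$ are given by two unitary multipliers precisely when $A$ is complex symmetric.
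\end{abstract}

\maketitle

\section{Introduction}\label{introduction-section}

A Hilbert space operator $A$ assigns to each complex polynomial $p$ the number $\|p(A)\|$, and these numbers are invariant under unitary equivalence. This paper is about when they form a complete invariant. Two operators $A$ and $T$ are called \emph{polynomially isometric} if $\|p(T)\|=\|p(A)\|$ for all $p$. A direct summand can be invisible to the norms, so it is natural to compare irreducible operators. We say that an irreducible compact operator $A$ is \emph{norm-determined} if every irreducible compact operator that is polynomially isometric to $A$ is unitarily equivalent to $A$. Matrices of every size count as compact operators.

If the polynomials are allowed to have matrix coefficients, then their norms determine every irreducible compact operator. This is a theorem of Arveson \cite{arveson1970,arveson1972}; see also \cite{farenick2011}. For scalar coefficients the matter was left unsettled even for the Volterra operator
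\[
(Vf)(t)=\int_0^t f(s)\,ds,\qquad f\in L^2[0,1].
\]
Arveson \cite[p.~218]{arveson1969} asked whether $V$ is norm-determined. Farenick, Gerasimova, and Shvai \cite{FGS11} recorded the question as open in 2011, and we know of no later solution. They proved a finite-dimensional analogue: an upper-triangular Toeplitz matrix with nonzero superdiagonal is determined by the norms of its polynomials among matrices of the same size. They also showed that this fails for some unicellular $3\times3$ matrices, and they obtained a complete invariant for unicellular matrices by adding the norms of polynomials in submatrices. Farenick, Mastnak, and Popov \cite{FMP16} then proved that every linear isometry of the upper-triangular Toeplitz algebra into $M_n(\bbC)$ has the form $X\mapsto U_1XU_2$, with $U_1$ and $U_2$ unitary.

Norms of polynomials have also been studied in connection with pseudospectra \cite{FR09}, as a test for normality \cite{MZ20}, and for the operator $V$ itself \cite{RW}. Closest in spirit to our method are the extremal properties of compressed shifts, such as Sarason's theorem on maximal vectors \cite{Sarason67} and the characterization of Jordan blocks by Haagerup and de la Harpe \cite{HdlH}. Those results belong to dilation theory. For the algebras considered here a contractive representation need not have a dilation, and we use instead the second variation of the norm. The only structure required is the symmetry that Toeplitz matrices and $V$ have in common.

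Our basic result is Theorem~\ref{rigidity}. It concerns an algebra of complex symmetric operators and an element $X$ whose norm is a simple isolated singular value with a cyclic singular vector. It states that every contractive representation which attains the norm of $X$ has the identity representation as a direct summand. There are three main consequences.
\begin{enumerate}
\item Arveson's question has an affirmative answer (Theorem~\ref{volterra}). More generally, a unicellular compact operator is norm-determined if and only if it is complex symmetric (Theorem~\ref{compact} and Corollary~\ref{unicellular}).
\item An irreducible matrix is norm-determined if and only if it is complex symmetric and nonderogatory (Theorem~\ref{matrices}). This settles the problem for all matrices.
\item If $A\in M_n(\bbC)$ is nonderogatory, then the linear isometries of the algebra generated by $A$ into $M_n(\bbC)$ all have the form $X\mapsto U_1XU_2$ if and only if $A$ is complex symmetric (Theorem~\ref{linear}). The theorem of \cite{FMP16} is the case of a Jordan block.
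\end{enumerate}
In infinite dimensions our characterization needs a condition on the lattice of invariant subspaces. We do not know whether every irreducible, cyclic, complex symmetric compact operator is norm-determined, although we show that a generic complex symmetric compact operator is.

We now fix the notation. The symbol $\cH$ denotes a nonzero separable complex Hilbert space, possibly finite-dimensional, whose inner product is linear in the first variable. Invariant subspaces are closed, and an operator is \emph{irreducible} if it has no nontrivial reducing subspace. We write $\Alg A$ for the norm closure of the polynomials in $A$. A matrix is \emph{nonderogatory} if it has a cyclic vector. Equivalent conditions are that its eigenspaces are one-dimensional, that it has finitely many invariant subspaces, and that every matrix commuting with it is a polynomial in it. The \emph{singular values} and \emph{singular vectors} of $X$ are the eigenvalues and eigenvectors of $|X|=(X^*X)^{1/2}$. The essential norm is $\|X\|_{\rm e}$, which is $0$ in finite dimensions.

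A \emph{conjugation} on $\cH$ is a conjugate-linear isometry $C$ with $C^2=I$. It defines a symmetric bilinear form
\[
[x,y]=\langle x,Cy\rangle .
\]
An operator $X$ is \emph{$C$-symmetric} if $CXC=X^*$, that is, if $[Xx,y]=[x,Xy]$ for all $x,y\in\cH$. It is \emph{complex symmetric} if it is $C$-symmetric for some $C$, which means that it has a symmetric matrix in some orthonormal basis \cite{GP06}. If $A$ is $C$-symmetric, then so is every element of $\Alg A$.


\section{Contractive Representations of Symmetric Algebras}\label{rigidity-section}

In this section we fix a conjugation $C$ and prove the rigidity theorem.

We use the classical description of the singular values of a symmetric operator by a conjugate-linear eigenvalue problem, which goes back to Takagi (see \cite{DGP08,GP06}). Regard $\cH$ as a real Hilbert space $\cH_\bbR$ with inner product $(x,y)=\re\langle x,y\rangle$. If $X$ is $C$-symmetric, then $(CXx,y)=\re[Xx,y]$, so $CX$ is self-adjoint on $\cH_\bbR$. Its square is $X^*X$, and it anticommutes with multiplication by $i$. Hence the spectrum of $CX$ consists of the numbers $\pm s$ with $s\in\sigma(|X|)$, and for $s>0$
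\[
\ker(|X|-s)=\ker(CX-s)\oplus i\ker(CX-s).
\]
Thus the multiplicity of a singular value $s>0$ is the real dimension of the space of solutions of $X\xi=sC\xi$.

\begin{lemma}\label{second-variation}
Let $X$ be a $C$-symmetric operator of norm $1$ such that $1$ is a simple eigenvalue of $|X|$ and is isolated in $\sigma(|X|)$. Let $\xi$ be a unit vector with $X\xi=C\xi$, and put $\cH_0=\{u\in\cH:\re[u,\xi]=0\}$. There is a bounded real quadratic form $q$ on $\cH_0$ with the following properties, in which $Y$ is any $C$-symmetric operator and $t\to0$ through real values.
\begin{enumerate}
\item[(a)] $\|X+tY\|=1+t\re[Y\xi,\xi]+O(t^2)$.
\item[(b)] If $Y\xi\in\cH_0$, then $\|X+tY\|=1+t^2q(Y\xi)+O(t^3)$.
\item[(c)] If $\alpha\in\cH$ and $u=C\alpha-X\alpha$, then $u\in\cH_0$ and $q(u)=\re[\alpha,u]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $G=I-CX$ on $\cH_\bbR$ is positive, with kernel $\bbR\xi$. It is invertible on the orthogonal complement of $\xi$ in $\cH_\bbR$, and this complement is $C\cH_0$. Define $q(u)=(G^{-1}Cu,Cu)$ for $u\in\cH_0$.

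The number $\|X+tY\|$ is the largest point of the spectrum of $CX+tCY$. For small $t$ it is therefore the perturbation of the simple isolated eigenvalue $1$ of $CX$. Statements (a) and (b) are the usual first and second order formulas for such an eigenvalue \cite[II.2 and VII.1]{Kato}. In (c) we have $Cu=G\alpha$, which is orthogonal to $\xi$ in $\cH_\bbR$. Hence $u\in\cH_0$ and $q(u)=(\alpha,G\alpha)=(\alpha,Cu)=\re[\alpha,u]$.
\end{proof}

Let $\cA\subseteq\cB(\cH)$ be a unital algebra. We call a nonzero $X\in\cA$ \emph{exposing} if $\|X\|$ is a simple eigenvalue of $|X|$, isolated in $\sigma(|X|)$, whose eigenvector $\xi$ is cyclic for $\cA$. An algebra with an exposing element has no nontrivial reducing subspace. Indeed, an orthogonal projection that commutes with $\cA$ commutes with $|X|$. So it sends $\xi$ to $\xi$ or to $0$, and by cyclicity it is $I$ or $0$.

\begin{theorem}\label{rigidity}
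Let $\cA\subseteq\cB(\cH)$ be a unital algebra of $C$-symmetric operators, let $X\in\cA$ be exposing, and let $\rho:\cA\to\cB(\cK)$ be a contractive unital homomorphism. Suppose that $\|\rho(X)\zeta\|=\|X\|$ for some unit vector $\zeta\in\cK$. Then there is an isometry $U:\cH\to\cK$ whose range reduces $\rho(\cA)$ and which satisfies
\[
\rho(Y)U=UY\quad\mbox{for all }Y\in\cA.
\]
\end{theorem}

\begin{proof}
We may assume that $\|X\|=1$. Let $\xi$, $\cH_0$, and $q$ be as in Lemma~\ref{second-variation}, and put $\omega=\rho(X)\zeta$. Since $\rho(X)$ is a contraction and $\|\omega\|=1$, we have $\rho(X)^*\omega=\zeta$.

For $Y\in\cA$ and real $t$ we have $\re\langle\rho(X+tY)\zeta,\omega\rangle\le\|X+tY\|$, with equality at $t=0$. Compare the derivatives at $0$ by Lemma~\ref{second-variation}(a), for both $Y$ and $iY$. This gives
\begin{equation}\label{eq:first}
\langle\rho(Y)\zeta,\omega\rangle=[Y\xi,\xi]\qquad(Y\in\cA).
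\end{equation}

Now let $Y\in\cA$ satisfy $Y\xi\in\cH_0$, and let $k\in\cK$. By contractivity,
\[
\|\rho(X+tY)(\zeta+tk)\|^2\le\|X+tY\|^2\,\|\zeta+tk\|^2 .
\]
The vector on the left is $\omega+t\big(\rho(Y)\zeta+\rho(X)k\big)+t^2\rho(Y)k$. By \eqref{eq:first} and Lemma~\ref{second-variation}(b), both sides of the inequality equal $1+2t\re\langle k,\zeta\rangle+O(t^2)$. The coefficients of $t^2$ therefore satisfy
\begin{equation}\label{eq:second}
\|\rho(Y)\zeta+\rho(X)k\|^2+2\re\langle k,\rho(Y)^*\omega\rangle\le\|k\|^2+2q(Y\xi).
\end{equation}

Taking $k=0$ and $k=\rho(Y)^*\omega$, we see that $\|\rho(Y)\zeta\|^2$ and $\|\rho(Y)^*\omega\|^2$ are at most $2q(Y\xi)$, and hence at most a constant times $\|Y\xi\|^2$. The last bound holds for all $Y\in\cA$, because $Y\xi$ can be moved into $\cH_0$ by a unimodular factor. As $\xi$ is cyclic, the formulas
\[
U(Y\xi)=\rho(Y)\zeta,\qquad W(Y\xi)=\rho(Y)^*\omega
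\]
define a bounded linear map $U:\cH\to\cK$ and a bounded conjugate-linear map $W:\cH\to\cK$. Clearly $\rho(Y)U=UY$ for $Y\in\cA$, and the closure of $W\cH$ is invariant under $\rho(\cA)^*$. For $Y,Z\in\cA$, equation \eqref{eq:first} gives $\langle\rho(Y)\zeta,\rho(Z)^*\omega\rangle=[ZY\xi,\xi]=[Y\xi,Z\xi]$. Thus
\begin{equation}\label{eq:pairing}
\langle Ux,Wy\rangle=[x,y]\qquad(x,y\in\cH).
\end{equation}
The dense subspace $\cA\xi$ meets the closed real hyperplane $\cH_0$ in a dense subset of $\cH_0$. So \eqref{eq:second} extends by continuity to
\begin{equation}\label{eq:extended}
\|Uu+\rho(X)k\|^2+2\re\langle k,Wu\rangle\le\|k\|^2+2q(u)\qquad(u\in\cH_0,\ k\in\cK).
\end{equation}

Fix $\alpha\in\cH$ and $h\in\cK$, and apply \eqref{eq:extended} with
\[
u=C\alpha-X\alpha,\qquad k=U\alpha+h.
\]
We have $Uu+\rho(X)U\alpha=UC\alpha$. Moreover, $\re\langle U\alpha,Wu\rangle=\re[\alpha,u]=q(u)$, by \eqref{eq:pairing} and Lemma~\ref{second-variation}(c). The terms involving $q$ cancel, and we are left with
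\begin{equation}\label{eq:key}
\|UC\alpha+\rho(X)h\|^2+2\re\langle h,Wu\rangle\le\|U\alpha+h\|^2 .
\end{equation}
For $h=0$ this says that $\|UC\alpha\|\le\|U\alpha\|$. Since $\alpha$ is arbitrary and $C^2=I$, the reverse inequality also holds. So \eqref{eq:key} is an equality at $h=0$, and its terms of first order in $h$ must agree. That is,
\[
U\alpha-WC\alpha=\rho(X)^*UC\alpha-WX\alpha .
\]
The left side is linear in $\alpha$ and the right side is conjugate-linear, so both vanish. Hence $U=WC$, and \eqref{eq:pairing} yields
\[
\|U\alpha\|^2=\langle U\alpha,WC\alpha\rangle=[\alpha,C\alpha]=\|\alpha\|^2 .
\]
Thus $U$ is an isometry. Its range $U\cH=W\cH$ is invariant under both $\rho(\cA)$ and $\rho(\cA)^*$.
\end{proof}

The theorem does not require $\cA$ to be singly generated. For instance, a tensor product of exposing elements is exposing for the tensor product of the algebras. We shall only need the following consequence for a single operator.

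\begin{corollary}\label{summand}
Let $A$ be a complex symmetric operator such that $\Alg A$ has an exposing element, and let $T$ be a bounded operator that is polynomially isometric to $A$.
\begin{enumerate}
\item[(a)] There is a unital $*$-homomorphism $\pi:\cstar(I,T)\to\cstar(I,A)$ with $\pi(T)=A$.
\item[(b)] If $T$ is compact, then $A$ is unitarily equivalent to a direct summand of $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $p(A)\mapsto p(T)$ extends to an isometric unital homomorphism $\rho$ on $\Alg A$. Let $X$ be an exposing element. Choose a state on $\cstar(I,T)$ that takes the value $\|X\|^2$ at $\rho(X)^*\rho(X)$, and let $\pi_0$ be its GNS representation. Theorem~\ref{rigidity} applies to $\pi_0\circ\rho$ and provides an isometry $U$. Then $\pi=U^*\pi_0(\cdot)U$ is as required in (a).

In (b), recall that $A$ is irreducible. If $A=0$, then $\dim\cH=1$ and $T=0$, so there is nothing to prove. Otherwise $\pi$ restricts to a nonzero irreducible representation of the C$^*$-algebra of compact operators generated by $T$. Every such representation is equivalent to a subrepresentation of the identity representation \cite[Theorem 1.4.4]{arveson-book}.
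\end{proof}

Compactness cannot be omitted from (b). If $S$ is the $2\times2$ nilpotent Jordan block, then $\bigoplus_{k\ge1}(1-1/k)S$ is polynomially isometric to $S$ but does not attain its norm.


\section{The Volterra Operator}\label{volterra-section}

We can now answer Arveson's question. Equality of norms is needed only for the polynomial $p(z)=z$.

\begin{theorem}\label{volterra}
Let $T$ be a compact operator such that $\|T\|=\|V\|$ and $\|p(T)\|\le\|p(V)\|$ for all polynomials $p$. Then $V$ is unitarily equivalent to a direct summand of $T$. In particular, every irreducible compact operator that is polynomially isometric to $V$ is unitarily equivalent to $V$.
\end{theorem}

\begin{proof}
Let $(Cf)(t)=\overline{f(1-t)}$. Then $[f,g]=\int_0^1f(t)g(1-t)\,dt$ is the value at $1$ of the convolution $f*g$. Since $V$ is convolution with the constant function $1$, it is $C$-symmetric.

The singular values of $V$ are simple and equal to $2/((2k+1)\pi)$ for $k\ge0$, with singular vectors $\cos((2k+1)\pi t/2)$. The largest one belongs to $\xi(t)=\cos(\pi t/2)$. Two integrations give
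\[
\xi+\frac{\pi^2}{4}V^2\xi=1,
\]
and $V^k1=t^k/k!$. So $\xi$ is cyclic, and $V$ is an exposing element of the algebra of polynomials in $V$. The compact operator $T$ attains its norm, so Theorem~\ref{rigidity} applies to $X=V$ and $\rho(p(V))=p(T)$.
\end{proof}

It follows that the compact operators polynomially isometric to $V$ are, up to unitary equivalence, exactly $V$ and the operators $V\oplus R$, where $R$ is compact and $\|p(R)\|\le\|p(V)\|$ for all $p$.


\section{Cyclic Singular Vectors}\label{cyclic-section}

For most operators the singular vectors cannot be computed. In this section we obtain exposing elements from a condition on invariant subspaces.

Call an operator $A$ \emph{thin} if every nonzero invariant subspace $M$ has countably many invariant subspaces $M_j\subsetneq M$ such that each invariant subspace $L\subsetneq M$ is contained in some $M_j$. A vector in $M\setminus\bigcup_jM_j$ is then cyclic for $A|_M$. By Baire's theorem, a thin operator has a cyclic vector.

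\begin{lemma}\label{thin-examples}
The following operators are thin:
\begin{enumerate}
\item[(a)] nonderogatory matrices;
\item[(b)] unicellular operators, that is, operators whose invariant subspaces are totally ordered by inclusion;
\item[(c)] injective compact operators whose eigenspaces are one-dimensional and each of whose invariant subspaces is the closed span of the generalized eigenvectors it contains.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) there are only finitely many invariant subspaces.

In case (b), let $M'$ be the closed span of the proper invariant subspaces of $M$. If $M'\ne M$, then $M'$ alone will do. Otherwise, by separability, some sequence of proper invariant subspaces $M_j$ has dense span in $M$. A proper invariant subspace of $M$ cannot contain all the $M_j$, so it is contained in one of them.

In case (c), let $P_\lambda$ be the Riesz projection for the eigenvalue $\lambda$. The restriction of $A$ to $P_\lambda\cH$ is a single Jordan block. If $L\subsetneq M$ is invariant, then $P_\lambda L\subsetneq P_\lambda M$ for some $\lambda$, and hence $P_\lambda L\subseteq(A-\lambda)P_\lambda M$. So we may use the subspaces $\{x\in M:P_\lambda x\in(A-\lambda)P_\lambda M\}$, for those $\lambda$ with $P_\lambda M\ne0$.
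\end{proof}

\begin{lemma}\label{cyclic-vector}
Let $A$ be a thin, irreducible, $C$-symmetric compact operator. Let $\cU$ be a nonempty open subset of $\Alg A$, and let $s:\cU\to\bbR$ be continuous. Suppose that, for each $X\in\cU$, the number $s(X)$ exceeds $\|X\|_{\rm e}$ and is a singular value of $X$ whose multiplicity does not depend on $X$. Then, for some $X\in\cU$, the singular value $s(X)$ is simple and its singular vector is cyclic for $A$.
\end{lemma}

\begin{proof}
Fix $X_0\in\cU$ and $\xi_0\ne0$ with $CX_0\xi_0=s(X_0)\xi_0$. The eigenvalue $s(X_0)$ of $CX_0$ is isolated and has finite multiplicity. Since the multiplicity is constant, $s(X)$ is the only point of the spectrum of $CX$ near $s(X_0)$ when $X$ is near $X_0$. Let $P(X)$ be the corresponding spectral projection on $\cH_\bbR$, and put $\xi(X)=P(X)\xi_0$. Replace $\cU$ by a small ball about $X_0$. By the Riesz integral formula, $\xi(X)$ is then continuous and nonzero on $\cU$, and $\xi(X)$ and $s(X)$ are real-analytic along segments. We have
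\begin{equation}\label{eq:takagi}
X\xi(X)=s(X)\,C\xi(X)\qquad(X\in\cU).
\end{equation}

Let $M$ be the smallest invariant subspace of $A$ that contains all the vectors $\xi(X)$, and put $N=M\cap CM$. Then $N$ is a closed complex subspace with $CN=N$. By \eqref{eq:takagi} it contains all the $\xi(X)$.

Let $M_j$ be the subspaces of $M$ provided by thinness. Each set $\{X\in\cU:\xi(X)\in M_j\}$ is closed in $\cU$. It has empty interior, since otherwise analyticity would make it all of $\cU$, contrary to the definition of $M$. By Baire's theorem, some $X\in\cU$ lies in none of these sets. Fix this $X$, and write $\xi=\xi(X)$ and $s=s(X)$. Then $(\Alg A)\xi$ is dense in $M$.

Consider the real-linear map
\[
D:N\to M,\qquad D\alpha=sC\alpha-X\alpha .
\]
Differentiating \eqref{eq:takagi} at $X$ in the direction $Y\in\Alg A$ gives $Y\xi=D\alpha+cC\xi$, where $\alpha\in N$ and $c\in\bbR$ are the derivatives of $\xi(\cdot)$ and $s(\cdot)$. Hence $DN+\bbR C\xi$ is dense in $M$.

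On the other hand, $X-\mu I$ is compact for a scalar $\mu$ with $|\mu|=\|X\|_{\rm e}<s$, and $sC-\mu I$ maps $N$ bijectively onto $N$. By the stability of the index under compact perturbations, $D$ is semi-Fredholm with index $-\dim_\bbR(M/N)$. In particular $DN$ is closed, and
\[
\dim_\bbR\ker D+\dim_\bbR(M/N)=\dim_\bbR(M/DN)\le1 .
\]
Since $\xi\in\ker D$, we conclude that $M=N$ and $\ker D=\bbR\xi$. Thus $CM=M$, and so $M$ is invariant under $A^*=CAC$. By irreducibility, $M=\cH$. Therefore $\xi$ is cyclic, and $s$ is simple because $\ker D=\bbR\xi$.
\end{proof}

The next lemma gives the necessity of complex symmetry. A \emph{transpose} of $A$ is an operator $A^{\rm t}=C_0A^*C_0$, where $C_0$ is any conjugation. Since $p(A^{\rm t})=C_0p(A)^*C_0$, it is polynomially isometric to $A$. An operator can be unitarily equivalent to its transpose without being complex symmetric \cite{GT12}, but a cyclic one cannot.

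\begin{lemma}\label{transpose}
If $A$ has a cyclic vector and is unitarily equivalent to $A^{\rm t}$, then $A$ is complex symmetric.
\end{lemma}

\begin{proof}
The hypothesis gives an antiunitary $J$ with $JA=A^*J$. The bilinear form $\beta(x,y)=\langle x,Jy\rangle$ satisfies $\beta(Ax,y)=\beta(x,Ay)$. If $\xi$ is cyclic, then $\beta(p(A)\xi,r(A)\xi)=\beta((pr)(A)\xi,\xi)$ for all polynomials $p$ and $r$, so $\beta$ is symmetric. Hence $\langle x,Jy\rangle=\langle y,Jx\rangle=\langle J^2x,Jy\rangle$ for all $x$ and $y$. Thus $J^2=I$, and $A$ is $J$-symmetric.
\end{proof}

\begin{theorem}\label{compact}
For a thin irreducible compact operator $A$, the following statements are equivalent.
\begin{enumerate}
\item $A$ is complex symmetric.
\item For every bounded $T$ polynomially isometric to $A$, there is a unital $*$-homomorphism $\cstar(I,T)\to\cstar(I,A)$ that sends $T$ to $A$.
\item Every compact $T$ polynomially isometric to $A$ has a direct summand unitarily equivalent to $A$.
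\item $A$ is norm-determined.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $A\ne0$. Suppose that (1) holds. The set of $X\in\Alg A$ with $\|X\|>\|X\|_{\rm e}$ is open and contains $A$. On this set, the multiplicity of the singular value $\|X\|$ is finite and upper semicontinuous. So it takes its least value on a nonempty open set $\cU$. Lemma~\ref{cyclic-vector}, with $s(X)=\|X\|$, provides an exposing element, and Corollary~\ref{summand}(a) gives (2).

The proof of Corollary~\ref{summand}(b) shows that (2) implies (3), and (3) clearly implies (4). Finally, $A^{\rm t}$ is compact and irreducible, so (4) implies (1) by Lemma~\ref{transpose}.
\end{proof}

A unicellular operator is irreducible. So Lemma~\ref{thin-examples}(b) gives a complete answer for the class studied in \cite{FGS11}, in finite or infinite dimensions.

\begin{corollary}\label{unicellular}
A unicellular compact operator is norm-determined if and only if it is complex symmetric. In particular, every unicellular convolution operator $f\mapsto\int_0^tk(t-s)f(s)\,ds$ on $L^2[0,1]$, with $k\in L^1[0,1]$, is norm-determined.
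\end{corollary}

The convolution operators are symmetric for the conjugation used in Theorem~\ref{volterra}. We end the section with a statement that makes no assumption on invariant subspaces.

\begin{corollary}\label{generic}
Let $C$ be a conjugation on an infinite-dimensional $\cH$. In the Banach space of $C$-symmetric compact operators, the irreducible norm-determined operators form a residual set.
\end{corollary}

\begin{proof}
Choose an orthonormal basis $(e_k)$ with $Ce_k=e_k$. Let $\cO_{k,m}$ be the set of nonzero $A$ whose norm is a simple singular value, with singular vector $\xi$, and for which $\|e_k-p(A)\xi\|<1/m$ for some polynomial $p$. This set is open. If $A$ belongs to every $\cO_{k,m}$, then $A$ is exposing for $\Alg A$. It is then irreducible, and it is norm-determined by Corollary~\ref{summand}.

It remains to show that $\cO_{k,m}$ is dense. The operators $B\oplus0$, where $B$ is a symmetric $d\times d$ matrix and $d\ge k$, are dense. We may require $B$ to be irreducible and to have distinct eigenvalues, since both conditions hold on dense open sets of symmetric matrices. By Lemma~\ref{cyclic-vector}, applied as in the last proof within a small neighbourhood of $B$, there are exposing elements $X$ of $\Alg B$ arbitrarily near $B$. If $X$ is near enough, it has distinct eigenvalues, so $\Alg X=\Alg B$. Then $X\oplus0\in\cO_{k,m}$.
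\end{proof}


\section{Norm-Determined Matrices}\label{matrix-section}

For matrices, the positive result holds without irreducibility, and the condition on invariant subspaces turns out to be necessary.

\begin{lemma}\label{blocks}
A nonderogatory complex symmetric matrix $A$ is an orthogonal direct sum of irreducible, nonderogatory, complex symmetric matrices $A_j$, and $\Alg A=\bigoplus_j\Alg A_j$.
\end{lemma}

\begin{proof}
Let $A$ be $C$-symmetric, and decompose the space into minimal reducing subspaces. The projections $E_j$ onto them commute with $A$, so they are polynomials in $A$. Hence $CE_jC=E_j^*=E_j$, and $C$ restricts to a conjugation on the range of each $E_j$. The assertions follow.
\end{proof}

\begin{proposition}\label{matrix-summand}
Let $A\in M_n(\bbC)$ be nonderogatory and complex symmetric. Every compact operator $T$ polynomially isometric to $A$ has a direct summand unitarily equivalent to $A$. In particular, if $T\in M_n(\bbC)$, then $T$ is unitarily equivalent to $A$.
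\end{proposition}

\begin{proof}
Write the projections of Lemma~\ref{blocks} as $E_j=e_j(A)$, with polynomials $e_j$. The operators $e_j(T)$ are idempotents of norm one, so they are orthogonal projections. Their sum is $I$ and they commute with $T$. Hence $T=\bigoplus_jT_j$, where
\[
\|p(T_j)\|=\|(pe_j)(T)\|=\|(pe_j)(A)\|=\|p(A_j)\|
\]
for all $p$. Now apply Theorem~\ref{compact} to each $A_j$.
\end{proof}

Every Toeplitz matrix is symmetric for the conjugation $(z_1,\dots,z_n)\mapsto(\bar z_n,\dots,\bar z_1)$. So Proposition~\ref{matrix-summand} extends \cite[Theorem 2.1]{FGS11} from triangular Toeplitz matrices to all nonderogatory Toeplitz matrices. It applies equally to nonderogatory Hankel matrices.

For the converse we use Arveson's boundary theorem in the following form: a unital completely positive map of $M_n(\bbC)$ into itself that fixes an irreducible matrix is the identity map \cite[Theorem 2.1.1]{arveson1972}, \cite{farenick2011}.

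\begin{proposition}\label{derogatory}
If $A\in M_n(\bbC)$ is irreducible and derogatory, then some irreducible matrix of size less than $2n$ is polynomially isometric to $A$ and is not unitarily equivalent to $A$.
\end{proposition}

\begin{proof}
We first reduce to finitely many polynomials. For fixed $p$ and $d$, the condition
\[
\det\big(\|p(A)\|^2I-p(B)^*p(B)\big)=0
\]
is a polynomial equation in the real and imaginary parts of the entries of $B\in M_d(\bbC)$. By the Hilbert basis theorem, there is a finite set $\cF$ of polynomials such that, for all $d<2n$, the equations with $p\in\cF$ imply all the others. Thus, if $B$ has size less than $2n$ and $\|p(B)\|\le\|p(A)\|$ for all $p$, with equality for $p\in\cF$, then $B$ is polynomially isometric to $A$.

For $p\in\cF$ choose a unit vector $\xi_p$ with $\|p(A)\xi_p\|=\|p(A)\|$. Let $E$ be a two-dimensional subspace of an eigenspace of $A^*$. Choose a basis $u_1,u_2$ of $E$ such that $\langle\xi_p,u_1\rangle\ne0$ whenever $\xi_p$ is not orthogonal to $E$. Then $\langle\xi_p,u_2\rangle=c_p\langle\xi_p,u_1\rangle$ for some scalars $c_p$. For $\varepsilon\ge0$ put
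\[
L_\varepsilon=(u_1,\varepsilon u_2)^\perp\subseteq\bbC^n\oplus\bbC^n,\qquad
\zeta_{p,\varepsilon}=(-\varepsilon c_p\xi_p,\ \xi_p)\in L_\varepsilon .
\]
The hyperplane $L_\varepsilon$ is invariant under $A\oplus A$; let $T_\varepsilon$ be the restriction. Then $\|p(T_\varepsilon)\|\le\|p(A)\|$ for all $p$. For $p\in\cF$ this bound is attained at $\zeta_{p,\varepsilon}$, which is therefore a singular vector of $p(T_\varepsilon)$ with singular value $\|p(A)\|$.

Write $L_\varepsilon$ as an orthogonal sum of minimal reducing subspaces of $T_\varepsilon$. Along a suitable sequence of positive $\varepsilon\to0$, the number of these subspaces is constant and their projections converge. The limits are mutually orthogonal invariant subspaces with sum $L_0=u_1^\perp\oplus\bbC^n$, so they reduce $T_0=A|_{u_1^\perp}\oplus A$. Since $A$ is irreducible and $\dim u_1^\perp<n$, every orthogonal projection commuting with $T_0$ has the form $Q\oplus0$ or $Q\oplus I$. So one of the limits contains $0\oplus\bbC^n$.

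Now $\zeta_{p,\varepsilon}\to(0,\xi_p)$. Hence, for some $\varepsilon>0$, there is a minimal reducing subspace $L$ of $T_\varepsilon$ that is not orthogonal to any $\zeta_{p,\varepsilon}$ with $p\in\cF$. Let $B=T_\varepsilon|_L$, which is irreducible. The projection of $\zeta_{p,\varepsilon}$ onto $L$ is a singular vector of $p(B)$ with singular value $\|p(A)\|$. By the first paragraph, $B$ is polynomially isometric to $A$.

Suppose that $B$ were unitarily equivalent to $A$. There would then be an isometry $x\mapsto(R_1x,R_2x)$ of $\bbC^n$ onto $L$ with $R_jA=AR_j$. The unital completely positive map $\Phi(Y)=R_1^*YR_1+R_2^*YR_2$ fixes $A$, so it is the identity map. Therefore
\[
\sum_j(YR_j-R_jY)^*(YR_j-R_jY)=\Phi(Y^*Y)-\Phi(Y^*)Y-Y^*\Phi(Y)+Y^*Y=0
\]
for all $Y\in M_n(\bbC)$, and so $R_j=r_jI$ for scalars $r_j$ that are not both zero. The inclusion $L\subseteq L_\varepsilon$ now gives $\bar r_1u_1+\varepsilon\bar r_2u_2=0$, a contradiction.
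\end{proof}

\begin{theorem}\label{matrices}
For an irreducible $A\in M_n(\bbC)$, the following statements are equivalent.
\begin{enumerate}
\item $A$ is complex symmetric and nonderogatory.
\item $A$ is norm-determined.
\item Every irreducible matrix of size less than $2n$ that is polynomially isometric to $A$ is unitarily equivalent to $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{compact} shows that (1) implies (2), and (3) is a special case of (2). If (3) holds, then $A$ is nonderogatory by Proposition~\ref{derogatory}, and it is then complex symmetric by Lemma~\ref{transpose}.
\end{proof}

Outside the complex symmetric class, transposition is usually the only ambiguity among matrices of the same size. We deduce this from a theorem of Loewy \cite{Loewy86}, which reads as follows. Let $M$ be a square matrix of size at least $4$ whose directed graph is strongly connected. Suppose that, for every partition of the indices into two sets $\alpha,\beta$ with at least two elements each, one of the submatrices $M[\alpha,\beta]$ and $M[\beta,\alpha]$ has rank at least $2$. Then every matrix with the same principal minors as $M$ is diagonally similar to $M$ or to $M^{\rm t}$.

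\begin{proposition}\label{two-classes}
Suppose that $A\in M_n(\bbC)$ has distinct eigenvalues, and that neither $A$ nor $A^*$ has two orthogonal eigenvectors. If $B\in M_n(\bbC)$ is polynomially isometric to $A$, then $B$ is unitarily equivalent to $A$ or to $A^{\rm t}$.
\end{proposition}

\begin{proof}
Assume that $n\ge2$. The two matrices have the same minimal polynomial, so $A=P\Lambda P^{-1}$ and $B=Q\Lambda Q^{-1}$ with $\Lambda$ diagonal. Put $K=P^*P$ and $L=Q^*Q$. By hypothesis, $K$ and $K^{-1}$ have no zero entries. For $z,w\in\bbC^n$ define
\[
M_K=\begin{bmatrix}0&K\\K^{-1}&0\end{bmatrix},\qquad
f_K(z,w)=\det\big(I-\diag(z,w)M_K\big),
\]
and define $M_L$ and $f_L$ in the same way. If $X=P\diag(w)P^{-1}$, then $f_K(\bar w,w)=\det(I-X^*X)$. So $f_K(\bar w,w)$ and $f_L(\bar w,w)$ both vanish on the real hypersurface $\{w:\|X\|=1\}$, and therefore $f_K$ and $f_L$ have a nonconstant common factor.

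The polynomial $f_K$ has degree at most one in each variable, so the two factors in any factorization involve disjoint sets of variables. It has constant term $1$ and no linear terms, and the coefficient $-K_{ij}(K^{-1})_{ji}$ of $z_iw_j$ is nonzero. Hence each $z_i$ occurs in the same factor as each $w_j$, and $f_K$ is irreducible. So $f_K$ divides $f_L$, and comparison of degrees and constant terms gives $f_K=f_L$. This means that $M_K$ and $M_L$ have the same principal minors.

The graph of $M_K$ is strongly connected. Given a partition $\alpha,\beta$ as above, split each set according to the two blocks of indices. The rank of $M_K[\alpha,\beta]$ is the sum of the ranks of $K[\alpha_1,\beta_2]$ and $K^{-1}[\alpha_2,\beta_1]$. If all four sets are nonempty, both ranks are positive. Otherwise one of these submatrices contains two complete rows or two complete columns of an invertible matrix. Thus Loewy's theorem applies.

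Replacing $A$ by $A^{\rm t}$ replaces $K$ by $(K^{\rm t})^{-1}$, and hence $M_K$ by $M_K^{\rm t}$. So we may assume that $L=D_1KD_2$ with $D_1$ and $D_2$ invertible and diagonal. Since $K$ and $L$ are positive definite and $K$ has no zero entries, $D_1$ is a positive multiple of $D_2^*$. Thus $L=D^*KD$ with $D$ diagonal. The matrix $U=Q(PD)^{-1}$ is unitary, and $B=UAU^*$.
\end{proof}


\section{Linear Isometries}\label{linear-section}

In this last section the maps are no longer assumed to be multiplicative. As in \cite{FMP16}, where the idea is traced to Morita, we begin by showing that an isometry preserves all singular values. Lemma~\ref{cyclic-vector} replaces the explicit computation made there.

\begin{proposition}\label{singular-values}
If $A\in M_n(\bbC)$ is nonderogatory and complex symmetric, then every linear isometry $\varphi:\Alg A\to M_n(\bbC)$ preserves singular values, with their multiplicities.
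\end{proposition}

\begin{proof}
Let $A$ be $C$-symmetric, and write $\Alg A=\bigoplus_j\Alg A_j$ as in Lemma~\ref{blocks}. Let $\cG_j$ be the set of invertible elements of $\Alg A_j$ whose singular values are all simple and whose singular vectors are all cyclic for $A_j$.

We claim that $\cG_j$ is dense in $\Alg A_j$. Every nonempty open set contains a ball of invertible elements on which the number of distinct singular values is constant. On such a ball, these values are continuous functions with constant multiplicities. In finite dimensions, being simple with a cyclic singular vector is an open condition. So the claim follows by applying Lemma~\ref{cyclic-vector} to each of these functions in turn.

The set $\Omega_j$ of cyclic vectors of $A_j$ is the complement of finitely many proper complex subspaces, so it is open and connected. For $\xi\in\Omega_j$ there is a unique $X_\xi\in\Alg A_j$ with $X_\xi\xi=C\xi$. It depends real-analytically on $\xi$, and $1$ is one of its singular values. An element of $\cG_j$ of norm one equals $X_{\xi_0}$ for some $\xi_0\in\Omega_j$. For $\xi$ near $\xi_0$, all singular values of $X_\xi$ except the largest are less than $1$, and so $\|X_\xi\|=1$. It follows that the real-analytic function
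\[
(\xi,Y)\mapsto\det\big(I-\varphi(X_\xi\oplus Y)^*\varphi(X_\xi\oplus Y)\big)
\]
on $\Omega_j\times\bigoplus_{i\ne j}\Alg A_i$ vanishes near $(\xi_0,0)$. Hence it vanishes identically.

Now let $X=\bigoplus_jX_j$, with $X_j\in\cG_j$, have $n$ distinct singular values. Such elements are dense in $\Alg A$, since the blocks can be rescaled separately. If $s$ is a singular value of $X_j$, then $X_j=sX_\xi$ for some $\xi\in\Omega_j$, and so $s$ is a singular value of $\varphi(X)$. This accounts for all $n$ singular values of $\varphi(X)$. The general case follows by continuity.
\end{proof}

The next lemma is a matrix version of an argument for $L^p$-isometries of function algebras, due to Forelli and Rudin; see \cite{Rudin76}.

\begin{lemma}\label{jordan}
Let $\cA$ be a unital subalgebra of $M_n(\bbC)$. If a unital linear map $\varphi:\cA\to M_n(\bbC)$ preserves singular values with their multiplicities, then $\varphi(Y^2)=\varphi(Y)^2$ for all $Y\in\cA$.
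\end{lemma}

\begin{proof}
For each $k\ge1$, the identity
\begin{equation}\label{eq:traces}
\tr\big((\varphi(Z)^*\varphi(Y))^k\big)=\tr\big((Z^*Y)^k\big)
\end{equation}
holds when $Z=Y$. Both sides are holomorphic in $Y$ and antiholomorphic in $Z$, so it holds for all $Y,Z\in\cA$.

Fix $Y$ and put $c=\tr(Y^{*2}Y^2)$. The case $k=1$ gives $\tr(\varphi(Y^2)^*\varphi(Y^2))=c$. Next take $k=2$ and $Z=I+tY^2$ with $t$ real. The coefficient of $t$ gives $\tr(\varphi(Y^2)^*\varphi(Y)^2)=c$. Finally, for real $s$ and $t$, the coefficient of $s^2t^2$ in the trace of $\big((I+sY)^*(I+tY)\big)^3$ is
\[
6\tr\big((Y^*Y)^2\big)+3\tr(Y^{*2}Y^2).
\]
So the cases $k=2$ and $k=3$ of \eqref{eq:traces} give $\tr(\varphi(Y)^{*2}\varphi(Y)^2)=c$. The square of the Hilbert--Schmidt norm of $\varphi(Y^2)-\varphi(Y)^2$ is therefore $c-2c+c=0$.
\end{proof}

\begin{theorem}\label{linear}
For a nonderogatory $A\in M_n(\bbC)$, the following statements are equivalent.
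\begin{enumerate}
\item $A$ is complex symmetric.
\item For every linear isometry $\varphi:\Alg A\to M_n(\bbC)$ there are unitary matrices $U_1$ and $U_2$ with $\varphi(X)=U_1XU_2$ for all $X\in\Alg A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Proposition~\ref{singular-values}, $\varphi$ preserves singular values. In particular $\varphi(I)$ is unitary, and we may multiply by its inverse to make $\varphi$ unital. Polarizing the identity in Lemma~\ref{jordan} gives
\[
\varphi(YZ+ZY)=\varphi(Y)\varphi(Z)+\varphi(Z)\varphi(Y),
\]
and so $\varphi(A^k)=\varphi(A)^k$ by induction on $k$. Thus $\varphi(A)$ is polynomially isometric to $A$. By Proposition~\ref{matrix-summand}, $\varphi(A)=UAU^*$ for a unitary $U$, and then $\varphi(X)=UXU^*$ for all $X\in\Alg A$.

Conversely, apply (2) to the transpose map. Taking $X=I$ gives $U_2=U_1^*$. So $A$ is unitarily equivalent to $A^{\rm t}$, and Lemma~\ref{transpose} gives (1).
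\end{proof}

\begin{corollary}
If $A\in M_n(\bbC)$ is a nonderogatory Toeplitz or Hankel matrix, then all linear isometries $\Alg A\to M_n(\bbC)$ are completely isometric, and the unital ones are multiplicative.
\end{corollary}


\begin{thebibliography}{99}

\bibitem{arveson1969} W.~Arveson, Subalgebras of C$^*$-algebras, \emph{Acta Math.} 123 (1969), 141--224.

\bibitem{arveson1970} W.~Arveson, Unitary invariants for compact operators, \emph{Bull. Amer. Math. Soc.} 76 (1970), 88--91.

\bibitem{arveson1972} W.~Arveson, Subalgebras of C$^*$-algebras II, \emph{Acta Math.} 128 (1972), 271--308.

\bibitem{arveson-book} W.~Arveson, \emph{An Invitation to C$^*$-Algebras}, Springer, New York, 1976.

\bibitem{DGP08} J.~Danciger, S.~R.~Garcia, and M.~Putinar, Variational principles for symmetric bilinear forms, \emph{Math. Nachr.} 281 (2008), 786--802.

\bibitem{farenick2011} D.~Farenick, Arveson's criterion for unitary similarity, \emph{Linear Algebra Appl.} 435 (2011), 769--777.

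\bibitem{FGS11} D.~Farenick, T.~G.~Gerasimova, and N.~Shvai, A complete unitary similarity invariant for unicellular matrices, \emph{Linear Algebra Appl.} 435 (2011), 409--419; arXiv:1011.0043.

\bibitem{FMP16} D.~Farenick, M.~Mastnak, and A.~I.~Popov, Isometries of the Toeplitz matrix algebra, \emph{J. Math. Anal. Appl.} 434 (2016), 1612--1632; arXiv:1502.01573.

\bibitem{FR09} M.~Fortier Bourque and T.~Ransford, Super-identical pseudospectra, \emph{J. London Math. Soc.} (2) 79 (2009), 511--528.

\bibitem{GP06} S.~R.~Garcia and M.~Putinar, Complex symmetric operators and applications, \emph{Trans. Amer. Math. Soc.} 358 (2006), 1285--1315.

\bibitem{GT12} S.~R.~Garcia and J.~E.~Tener, Unitary equivalence of a matrix to its transpose, \emph{J. Operator Theory} 68 (2012), 179--203.

\bibitem{HdlH} U.~Haagerup and P.~de la Harpe, The numerical radius of a nilpotent operator on a Hilbert space, \emph{Proc. Amer. Math. Soc.} 115 (1992), 371--379.

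\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{Loewy86} R.~Loewy, Principal minors and diagonal similarity of matrices, \emph{Linear Algebra Appl.} 78 (1986), 23--64.

\bibitem{MZ20} L.~W.~Marcoux and Y.~Zhang, Operators which are polynomially isometric to a normal operator, arXiv:1908.07029.

\bibitem{RW} T.~Ransford and N.~Walsh, Norms of polynomials of the Volterra operator, arXiv:2206.09947.

\bibitem{Rudin76} W.~Rudin, $L^p$-isometries and equimeasurability, \emph{Indiana Univ. Math. J.} 25 (1976), 215--228.

\bibitem{Sarason67} D.~Sarason, Generalized interpolation in $H^\infty$, \emph{Trans. Amer. Math. Soc.} 127 (1967), 179--203.

\end{thebibliography}

\end{document}
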